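\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ln}{\Lambda_n}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Random-cluster dynamics with realizable boundary conditions:\\ a short proof of rapid mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A boundary condition for the random-cluster model on an $n\times n$ box of $\Z^2$ may wire together distant vertices, and so destroy the decay of correlations behind the usual proofs of rapid mixing. Blanca, Gheissari and Vigoda showed that for $q>1$ and $p\neq p_c(q)$ the Glauber dynamics still mixes in polynomial time under every boundary condition induced by a configuration outside the box. We give a short proof of their theorem. The wirings extend to a triangulation of the boundary polygon, and we split the variance recursively along its diagonals. Each split loses only a constant factor because, by Bayes' rule, freezing a straight cut changes the law outside a neighborhood of the cut by a bounded factor. Beyond textbook facts, the proof uses only the value of $p_c(q)$ and the exponential decay of connectivities from the center of a subcritical wired box.
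\end{abstract}

\section{Introduction}

The \emph{random-cluster model} of Fortuin and Kasteleyn~\cite{FK} is a dependent percolation model whose connectivities, for integer $q\ge2$, describe the correlations of the $q$-state Potts model; see~\cite{Grimmett}. It has two parameters, $p\in(0,1)$ and $q>0$. On $\Z^2$ and for $q\geq1$, its phase transition occurs at $p_c(q)=\sqrt q/(1+\sqrt q)$, as shown by Beffara and Duminil-Copin~\cite{BD}.

Let $\Ln=\{0,\dots,n\}^2$, let $E$ be its set of nearest-neighbor edges, and let $\partial\Ln$ be the set of $4n$ vertices on its perimeter. A \emph{boundary condition} is a partition $\xi$ of $\partial\Ln$. A configuration $\omega\in\{0,1\}^E$, with $|\omega|$ open edges (those in state $1$), has probability
\[
\pi^\xi_{\Ln}(\omega)\;\propto\;p^{|\omega|}(1-p)^{|E|-|\omega|}\,q^{c(\omega;\xi)}\,,
\]
where $c(\omega;\xi)$ counts the components of the graph of open edges once each class of $\xi$ has been identified to a point. We call $\xi$ \emph{realizable} if some configuration on $E(\Z^2)\setminus E$ connects two vertices of $\partial\Ln$ exactly when they belong to the same class.

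The \emph{FK-dynamics} is the heat-bath Glauber dynamics for this measure. One step is as follows:
\begin{enumerate}
\item pick a uniformly random edge $e\in E$;
\item make $e$ open with probability $p$ if its endpoints are connected through $\xi$ and the other open edges, and with probability $\hat p=\frac{p}{p+q(1-p)}$ if they are not; with the remaining probability make it closed.
\end{enumerate}
Its \emph{mixing time} is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of $\pi^\xi_{\Ln}$.

For free and wired boundary conditions and $p\ne p_c(q)$, Blanca and Sinclair~\cite{BS} found the mixing time to be $\Theta(n^2\log n)$; see~\cite{GS} for higher dimensions. Their argument needs strong spatial mixing, which a realizable boundary condition can violate. The general case was settled by Blanca, Gheissari and Vigoda~\cite{BGV}, and our purpose is to give a simpler proof of their main theorem.

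\begin{theorem}[{\cite[Theorem 1.1]{BGV}}]\label{thm:main}
Let $q>1$ and $p\neq p_c(q)$. There is $C=C(p,q)$ such that, uniformly over all realizable boundary conditions, the FK-dynamics on $\Ln$ has mixing time $O(n^C)$.
\end{theorem}

We keep the overall plan of~\cite{BGV}, which contains the only earlier proof we know of. Monotonicity, used in the manner of Mossel and Sly~\cite{MS}, reduces the problem to a boundary layer of width $O(\log n)$, and this layer is treated by a two-block recursion adapted to $\xi$. Most of the work in~\cite{BGV} goes into choosing the blocks and decoupling them. We replace both steps.

\emph{Choosing the blocks.} In~\cite{BGV} the blocks are groups of rectangles, produced by a splitting algorithm that must preserve a compatibility condition involving two types of disconnecting intervals. Here we extend the wirings of $\xi$, once and for all, to a triangulation of the boundary polygon. A block is the neighborhood of the vertex set of a sub-polygon. Overlaps are then automatic, and there is no condition to preserve.

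\emph{Decoupling the blocks.} In~\cite{BGV} this is done by couplings built on random separating paths, one for each side of $p_c(q)$, together with Alexander's theorem~\cite{Alexander} on decay of connectivities up to the boundary. Here we condition a \emph{deterministic} cut to be entirely closed (entirely open, if $p>p_c(q)$). This event is very unlikely. However, the configuration away from the cut affects its probability by only a bounded factor, so by Bayes' rule the conditioning affects the law of that configuration by only a bounded factor. The estimate behind this concerns a single edge at the center of a box, and $\xi$ plays no role in it.

We work on the whole annulus at once, so the corners need no separate treatment, and $\xi$ is never modified or dualized. The two-block inequality also yields the base case, so the mixing bound of~\cite{BS} is not needed.

Several ingredients are borrowed. Recursive two-block estimates are classical for spin systems~\cite{Martinelli,Cesi}, and Chen~\cite{Chen} runs them along balanced separators of general graphs, also with blocks enlarged to neighborhoods. The balanced diagonal of a triangulation is familiar from polygon cutting~\cite{Chazelle}. Lemmas~\ref{lem:clusters} and~\ref{lem:small} are versions of bounds used with canonical paths~\cite{Martinelli,BK}. Lemma~\ref{lem:cut} is a ratio mixing estimate in the spirit of~\cite{Alexander}, proved by the standard device of conditioning on one edge at a time.

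Section~\ref{sec:prelim} lists the facts that we quote, and Section~\ref{sec:tools} develops the decoupling tools. The boundary layer is treated in Section~\ref{sec:annulus}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Preliminaries: the model and its dynamics}\label{sec:prelim}

Fix $q>1$, $p\neq p_c(q)$ and a realizable $\xi$, and write $\pi=\pi^\xi_{\Ln}$. All implicit constants depend only on $p$ and $q$. For an edge set $F$, we write $\omega(F)$ for the restriction of $\omega$ to $F$, and $\{F=0\}$, $\{F=1\}$ for the events that all edges of $F$ are closed, respectively open. The \emph{box of radius $d$} centered at $x$ is $Q=x+\{-d,\dots,d\}^2$, with edge set $E(Q)$. The free and wired boundary conditions (all singletons, and a single class) are denoted $0$ and $1$. The facts in the next two paragraphs can be found in~\cite[Chapters 3, 4 and 6]{Grimmett}.

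\medskip\noindent\textbf{Conditioning and monotonicity.}
Given the states of any other edges, an edge takes each of its two states with probability at least $\kappa=\min\{\hat p,1-p\}$. Given the configuration outside a box $Q$, the law inside is $\pi_Q^\zeta$ for some partition $\zeta$ of $\partial Q$ (the domain Markov property). Conditioning edges to be closed amounts to deleting them from the graph. On any finite graph, this conditioning decreases the measure stochastically, while coarsening the boundary condition increases it.

\medskip\noindent\textbf{Duality.}
Declare a dual edge $e^*$ open when $e$ is closed, and let $p^*=1-\hat p$; then $p>p_c(q)$ if and only if $p^*<p_c(q)$. The free measure on $[-d,d]^2$ becomes the wired measure with parameters $(p^*,q)$ on the dual box $[-d-\frac12,d+\frac12]^2$. The wired measure becomes the free measure with parameters $(p^*,q)$ on $[-d+\frac12,d-\frac12]^2$. Here we disregard the perimeter edges of a wired box, which are independent of all other edges.

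\medskip\noindent\textbf{Exponential decay.}
For $p<p_c(q)$ there is $\gamma=\gamma(p,q)>0$ such that every box $Q$ of radius $d\geq 1$ and center $x$ satisfies
\begin{equation}\label{eq:decay}
\pi^1_Q(x\text{ is joined to }\partial Q\text{ by an open path})\le \e^{-\gamma d}\,.
\end{equation}
This is \cite[Theorem 1.2]{DRT}. It is stated there for the ball of radius $d$ in the graph metric, and follows for the larger set $Q$ by monotonicity. We use the convention
\[
s=0,\quad \gamma=\gamma(p,q)\quad\text{if }p<p_c(q);\qquad\qquad s=1,\quad\gamma=\gamma(p^*,q)\quad\text{if }p>p_c(q).
\]

\medskip\noindent\textbf{Variances and mixing.}
For $B\subseteq E$ and $\theta\in\{0,1\}$, let $\mu_B^\theta=\pi(\,\cdot\mid E\setminus B=\theta)$. Given such a measure $\mu=\mu_B^\theta$ and a real function $f$ of the configuration, put
\[
\V(U)=\mu\Big[\big(f-\mu[f\mid\omega(E\setminus U)]\big)^2\Big]\quad(U\subseteq E),\qquad\qquad \Dir=\sum_{e\in B}\V(\{e\})\,.
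\]
Then $\V(U)=\V(U\cap B)$, this quantity increases with $U$, and $\V(B)=\Var_\mu f$.

Consider the FK-dynamics started in the support of $\mu$, with all updates outside $B$ ignored. Its transition operator is an average of orthogonal projections in $L^2(\mu)$, so it has nonnegative spectrum, and its Dirichlet form is $\Dir/|E|$. Hence, if $\V(B)\le M\Dir$ for all $f$, its absolute spectral gap is at least $1/(M|E|)$. Every state has probability at least $\kappa^{|E|}$, so by the standard spectral bound~\cite[Section 12.2]{LP} its total variation distance from $\mu$ after $T$ steps is at most
\begin{equation}\label{eq:tv}
\kappa^{-|E|}\exp\big(-T/(M|E|)\big)\,.
\end{equation}

\section{Decoupling estimates: general tools}\label{sec:tools}

This section holds for arbitrary $\xi$ and for any of the measures $\mu=\mu_B^\theta$.

\begin{definition}
A measure $\nu$ \emph{$K$-decouples} two disjoint edge sets $E_1,E_2$ if there are positive functions $u,v$ such that, for all configurations $x$ on $E_1$ and $y$ on $E_2$,
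\[
u(x)v(y)\;\le\;\nu\big(\omega(E_1)=x,\ \omega(E_2)=y\big)\;\le\;K\,u(x)v(y)\,.
\]
\end{definition}

\noindent
For $K=1$ this is independence. The property passes to subsets of $E_1$ and $E_2$ with the same $K$, whether we sum over the remaining edges of $E_1\cup E_2$ or condition on them.

\subsection{Splitting the variance}

\begin{lemma}\label{lem:two-block}
Let $E_1,E_2,D\subseteq B$ be disjoint. Suppose that $\mu$, conditioned on any configuration on the rest of $B$, $K$-decouples $E_1$ and $E_2$. Then
\[
\V(E_1\cup D\cup E_2)\le 3K\big(\V(E_1\cup D)+\V(E_2\cup D)\big)\,.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be one of the conditioned measures and let $g_i=\nu[f\mid\omega(E_i)]$. Rescale $u,v$ so that $\sum_yv(y)=1$. Then $\nu(x)\le Ku(x)$, and so $\nu(x)v(y)\le K\nu(x,y)$. Since the variance is the least mean square distance to a constant,
\[
\Var_\nu g_1\le\sum_{y}v(y)\sum_x\nu(x)\big(g_1(x)-g_2(y)\big)^2\le K\,\nu\big[(g_1-g_2)^2\big]\,.
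\]
As $(g_1-g_2)^2\le2(f-g_1)^2+2(f-g_2)^2$ and $K\ge1$, we get
\[
\Var_\nu f=\nu\big[(f-g_1)^2\big]+\Var_\nu g_1\le 3K\Big(\nu\big[(f-g_2)^2\big]+\nu\big[(f-g_1)^2\big]\Big)\,.
\]
Now average over the conditioning.
\end{proof}

For a configuration $\eta$ on a subset of $E$, the \emph{clusters} of $\eta$ are the components into which $\Ln$ is divided by the open edges of $\eta$ together with the identifications of $\xi$. A cluster \emph{touches} an edge set if it contains an endpoint of one of its edges.

\begin{lemma}\label{lem:clusters}
Let $E_1,E_2\subseteq E$ be disjoint, let $\eta$ be a configuration on $E\setminus(E_1\cup E_2)$, and let $k\geq1$. If at most $k$ clusters of $\eta$ touch both $E_1$ and $E_2$, then $\pi(\,\cdot\mid\eta)$ $q^{k-1}$-decouples $E_1$ and $E_2$.
\end{lemma}

\begin{proof}
Contract each cluster to a vertex, and then merge the vertices that touch both sets. For any configuration on $E_1\cup E_2$, the merging lowers the number of components by between $0$ and $k-1$. Afterwards $E_1$ and $E_2$ share at most one vertex, so the number of components is a function of $\omega(E_1)$ plus a function of $\omega(E_2)$.
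\end{proof}

These two lemmas already control sets of small diameter. Below we identify a rectangle in $\Ln$ with its edge set, and count a single edge as a degenerate rectangle.

\begin{lemma}\label{lem:small}
If $U$ is covered by four rectangles with side lengths at most $\ell$, where $\ell\geq1$, then $\V(U)\le \e^{O(\ell)}\Dir$.
\end{lemma}

\begin{proof}
Let $R$ be a rectangle with side lengths at most $\ell$. A cluster that touches both $R$ and $E\setminus R$ contains one of the at most $4\ell$ vertices on the perimeter of $R$. So for any $U'\subseteq E$, Lemmas~\ref{lem:clusters} and~\ref{lem:two-block}, with $E_1=R\cap B$, $E_2=(U'\cap B)\setminus R$ and $D=\emptyset$, give
\begin{equation}\label{eq:add}
\V(R\cup U')\le 3q^{4\ell}\big(\V(R)+\V(U')\big)\,.
\end{equation}
Let $M(\ell)$ be the least constant with $\V(U)\le M(\ell)\Dir$ for all $f$ and all $U$ as in the statement. For $\ell=1$ there are at most $16$ edges, and adding them one at a time with~\eqref{eq:add} shows $M(1)=O(1)$. A rectangle with sides at most $2\ell$ is covered by four with sides at most $\ell$, so three applications of~\eqref{eq:add} give $M(2\ell)\le4(3q^{8\ell})^3M(\ell)$. Summing a geometric series yields $M(2^j)\le\exp(O(2^j))$.
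\end{proof}

\subsection{Freezing a cut}

Lemma~\ref{lem:clusters} is most useful when the edges between $E_1$ and $E_2$ are all in the same state. We now bound the cost of imposing this. For $e\in D\subseteq E$, let $d_D(e)\geq0$ be the largest radius of a box $Q$ that is centered at an endpoint of $e$ and has $E(Q)\subseteq D$.

\begin{lemma}\label{lem:cut}
Let $\Gamma\subseteq D\subseteq E$ and put $h=\kappa^{-1}\sum_{e\in\Gamma}\e^{-\gamma(d_D(e)-1)}$. Every event $\mathcal A$ determined by $\omega(E\setminus D)$ satisfies
\[
\e^{-h}\,\pi(\mathcal A)\le\pi(\mathcal A\mid\Gamma=s)\le \e^{h}\,\pi(\mathcal A)\,.
\]
\end{lemma}

The lemma rests on the following single-edge estimate, the only place where $p\ne p_c(q)$ is used.

\begin{claim}\label{claim:edge}
Let $Q$ be a box of radius $d\geq1$, let $e$ be an edge at its center $x$, and let $F\subseteq E(Q)\setminus\{e\}$. As the boundary condition $\zeta$ varies, $\pi_Q^\zeta(\omega(e)=1\mid F=s)$ varies by at most $\e^{-\gamma(d-1)}$.
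\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Write $\Gamma=\{e_1,\dots,e_m\}$. For a configuration $\tau$ on $E\setminus D$,
\[
\pi(\Gamma=s\mid\tau)=\prod_{i=1}^m\pi\big(\omega(e_i)=s\;\big|\;\tau,\ \{e_1,\dots,e_{i-1}\}=s\big)\,.
\]
Changing $\tau$ changes the $i$-th factor by at most $\e^{-\gamma(d_D(e_i)-1)}$. This is trivial if $d_D(e_i)=0$. Otherwise let $Q$ be the box that defines $d_D(e_i)$, and let $F=\{e_1,\dots,e_{i-1}\}\cap E(Q)$. By the domain Markov property, the factor is an average over $\zeta$ of $\pi_Q^\zeta(\omega(e_i)=s\mid F=s)$, and Claim~\ref{claim:edge} applies.

Each factor is at least $\kappa$. Using $1+z\le\e^z$, we obtain $\pi(\Gamma=s\mid\tau)\le \e^h\pi(\Gamma=s\mid\tau')$ for all $\tau,\tau'$. Therefore
\[
\frac{\pi(\tau\mid\Gamma=s)}{\pi(\tau)}=\frac{\pi(\Gamma=s\mid\tau)}{\pi(\Gamma=s)}\in[\e^{-h},\e^h]\,,
\]
and we sum over $\tau\in\mathcal A$.
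\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:edge}]
For $p<p_c(q)$ we use the usual exploration from the boundary (cf.~\cite{Alexander,BS}). Put $\nu^\zeta=\pi_Q^\zeta(\,\cdot\mid F=0)$. By monotonicity it is enough to compare $\nu^1$ with $\nu^0$. Under $\nu^1$, condition on the set $\mathcal C\supseteq\partial Q$ of vertices joined to $\partial Q$ by open paths. The edges with exactly one endpoint in $\mathcal C$ are closed. Those with no endpoint in $\mathcal C$ have the same law as under $\nu^0$ conditioned on all other edges being closed, and this law is dominated by $\nu^0$. Thus, if $x\notin\mathcal C$, the edge $e$ is open with conditional probability at most $\nu^0(\omega(e)=1)$. By monotonicity and~\eqref{eq:decay},
\begin{equation}\label{eq:sub}
\nu^1(\omega(e)=1)-\nu^0(\omega(e)=1)\le\nu^1(x\in\mathcal C)\le\pi_Q^1(x\in\mathcal C)\le\e^{-\gamma d}\,.
\end{equation}

For $p>p_c(q)$ we may assume $d\ge2$, and again we need only compare $\zeta=0$ and $\zeta=1$ (conditioning on $F=1$ contracts $F$, so monotonicity in $\zeta$ persists). The two dual measures are subcritical, and $\{F=1\}$ becomes $\{F^*=0\}$. Both dual boxes contain the box $Q'$ of radius $d-1$ centered at an endpoint of $e^*$. Condition on the edges outside $Q'$ and apply the subcritical bound~\eqref{eq:sub} in $Q'$.
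\end{proof}

\section{Fast mixing on thin annuli}\label{sec:annulus}

Let $o=(n/2,n/2)$, and define the \emph{depth} of $z\in\mathbb R^2$ to be $n/2-\|z-o\|_\infty$. For a vertex of $\Ln$ this is its distance to $\partial\Ln$. Given an integer $w$ with $2\le w\le n/10$, the \emph{annulus} is the set of points with depth in $[0,w]$. It is a union of closed unit faces, whose sides form the set $A=A_w$ of edges of $E$ with both endpoints of depth at most $w$. The remaining edges $E\setminus A$ form a connected graph, the \emph{core}.

\begin{theorem}\label{thm:annulus}
For $\theta\in\{0,1\}$, $\mu=\mu_A^\theta$ and every $f$, we have $\V(A)\le\exp(O(w+\log n))\,\Dir$.
\end{theorem}

We first define the blocks and derive the theorem from one splitting inequality, Lemma~\ref{lem:split}. That lemma is proved in Section~\ref{subsec:split}.

\subsection{The triangulation and the blocks}

Place the vertices of $\partial\Ln$, in cyclic order, at the corners of a convex $4n$-gon. For each class of $\xi$, draw a chord between every two cyclically consecutive members. Chords of the same class do not cross. Neither do chords of different classes: the paths that realize them outside the open square $(0,n)^2$ would have alternating endpoints, and so would share a vertex. Extend the chords to a triangulation $\mathcal T$ of the polygon.

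A diagonal $ab$ of $\mathcal T$ divides $\partial\Ln$ into two arcs $I_1,I_2$ with $I_1\cap I_2=\{a,b\}$. Each class is connected by its chords, and no chord crosses $ab$. Hence
\begin{equation}\label{eq:planar}
\text{every class of $\xi$ that meets both $I_1$ and $I_2$ contains $a$ or $b$.}
\end{equation}
This is our only use of realizability.

For $a\in\partial\Ln$, the \emph{wedge} $W_a$ is the set of edges of $A$ whose midpoint $z$ satisfies $\angle zoa\le 8w/n$; see Figure~\ref{fig:cut}. Our blocks are the sets
\[
W(S)=\bigcup_{a\in S}W_a\,,\qquad S\subseteq\partial\Ln\,.
\]
Wedges have the following two properties.
\begin{enumerate}
\item[(W1)] $W_a$ contains every edge of $A$ whose midpoint is within Euclidean distance $2w$ of the segment $oa$. In particular $W(\partial\Ln)=A$.
\item[(W2)] $W_a$ is contained in a rectangle with side lengths $O(w)$.
\end{enumerate}
Indeed, a point $z$ of the annulus has $2n/5\le|z-o|\le n$. If it is within $2w$ of $oa$, then $\angle zoa\le\arcsin(5w/n)\le8w/n$, which gives (W1). Conversely, if $\angle zoa\le 8w/n$, then $z$ is within $8w$ of a point $y$ on the ray from $o$ through $a$. The depth of $y$ lies in $[-8w,9w]$, and depth decreases along the ray at a constant rate of at least $1/\sqrt2$. So $|y-a|\le13w$, which gives (W2).

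\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\clip (-2,-2) rectangle (2,2);
\fill[gray!30] (0,0)--(92:4)--(132:4)--cycle;
\fill[gray!30] (0,0)--(-51:4)--(-11:4)--cycle;
\end{scope}
\fill[white] (-1.5,-1.5) rectangle (1.5,1.5);
\draw (-2,-2) rectangle (2,2);
\draw (-1.5,-1.5) rectangle (1.5,1.5);
\draw[dashed] (-0.6,1.5)--(0,0)--(1.5,-0.9);
\draw[line width=2pt] (-0.8,2)--(-0.6,1.5);
\draw[line width=2pt] (2,-1.2)--(1.5,-0.9);
\fill (0,0) circle (0.04);
\node[below left] at (0,0) {\small $o$};
\node[above] at (-0.8,2) {\small $a$};
\node[right] at (2,-1.2) {\small $b$};
\node at (1.75,1.1) {\scriptsize $H_1$};
\node at (-1.75,-0.6) {\scriptsize $H_2$};
\node[right] at (2,1.1) {\small $I_1$};
\node[left] at (-2,-0.6) {\small $I_2$};
\node at (-0.3,-1) {\small core};
\end{tikzpicture}
\caption{Splitting along a diagonal $ab$. The two blocks overlap in $D=W_a\cup W_b$ (shaded). The cut $\Gamma$ (thick) divides the rest of the annulus into $H_1$ and $H_2$.}
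\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:split}
There is $K=K(p,q)\geq1$ with the following property. Let $\mu=\mu_A^\theta$, let $ab$ be a diagonal of $\mathcal T$ with arcs $I_1,I_2$, and let $S\subseteq\partial\Ln$ contain $a$ and $b$. Then
\[
\V(W(S))\le K\big(\V(W(S\cap I_1))+\V(W(S\cap I_2))\big)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
The $4n-2$ triangles of $\mathcal T$ are the nodes of a tree of maximum degree at most three, whose edges correspond to the diagonals. Define $C_0$ by $(4/3)^{C_0}=2K$. We show by induction that if $S$ is the set of corners of $m$ triangles forming a subtree, then
\[
\V(W(S))\le m^{C_0}M_0\,\Dir\,,
\]
where $M_0=\e^{O(w)}$ is the constant that (W2) and Lemma~\ref{lem:small} provide for $m=1$.

Let $m\ge2$, and take a node of the subtree whose removal leaves components of size at most $m/2$. The largest component has size $j\geq1$ with $m\le3j+1\le4j$. Cutting it off along a diagonal $ab$ therefore leaves two subtrees of size at most $3m/4$. Both have $a$ and $b$ as corners, and their sets of corners are $S\cap I_1$ and $S\cap I_2$. By Lemma~\ref{lem:split} and induction,
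\[
\V(W(S))\le2K(3m/4)^{C_0}M_0\,\Dir=m^{C_0}M_0\,\Dir\,.
\]
The theorem is the case $S=\partial\Ln$.
\end{proof}

\subsection{Splitting along a diagonal}\label{subsec:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\Gamma_a\subseteq A$ consist of the sides of all closed unit faces of the annulus that meet the segment $oa$. The part of $oa$ in the annulus is a segment, so $\Gamma_a$ is connected. Define $\Gamma_b$ in the same way, and put
\[
\Gamma=\Gamma_a\cup\Gamma_b\,,\qquad D=W_a\cup W_b\,.
\]
By (W1), $\Gamma\subseteq D$. Removing $oa\cup ob$ from the square $[0,n]^2$ leaves two sectors, the $i$-th containing $I_i\setminus\{a,b\}$. No edge of $A\setminus\Gamma$ meets $oa\cup ob$. Thus $A\setminus\Gamma=H_1\cup H_2$, where the edges of $H_i$, endpoints included, lie in the $i$-th sector.

\smallskip\emph{Step 1: freezing $\Gamma$ decouples the sectors.}
Let $\eta$ be the configuration equal to $s$ on $\Gamma$ and to $\theta$ on the core. Since $\Gamma_a$, $\Gamma_b$ and the core are connected, at most three clusters of $\eta$ contain an open edge. Any other cluster is a single vertex or a class of $\xi$. If it touches both $H_1$ and $H_2$, it is a class that meets both arcs, so it contains $a$ or $b$ by~\eqref{eq:planar}. Hence at most five clusters touch both sets. By Lemma~\ref{lem:clusters}, the measure $\nu=\pi(\,\cdot\mid\eta)$ $q^4$-decouples $H_1$ and $H_2$, and therefore also $H_1\setminus D$ and $H_2\setminus D$.

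\smallskip\emph{Step 2: freezing $\Gamma$ costs a constant factor.}
Let $x$ be an endpoint of an edge $e\in\Gamma_a$, and let $j$ be its depth. Then $x$ is within $\sqrt2$ of $oa$. The box of radius $\min\{j,w-j\}$ centered at $x$ lies in the annulus and within distance $\sqrt2(1+w/2)\le2w$ of $oa$. So (W1) gives $d_D(e)\ge\min\{j,w-j\}$. Depth changes along $oa$ at rate at least $1/\sqrt2$, so each value of $j$ arises for only $O(1)$ edges. The same holds for $\Gamma_b$, and the quantity $h$ in Lemma~\ref{lem:cut} satisfies
\[
h=O\Big(\sum_{j=0}^w\e^{-\gamma\min\{j,w-j\}}\Big)=O(1)\,.
\]
Apply that lemma to the events $\{\omega(A\setminus D)=\sigma,\ E\setminus A=\theta\}$. It shows that $\mu(\sigma)$ lies between $\e^{-h}\lambda\nu(\sigma)$ and $\e^{h}\lambda\nu(\sigma)$, where $\lambda$ does not depend on $\sigma$. By Step 1, $\mu$ itself $q^4\e^{2h}$-decouples $H_1\setminus D$ and $H_2\setminus D$. These two sets partition $A\setminus D$.

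\smallskip\emph{Step 3: the blocks overlap only in $D$.}
Put $E_i=W(S\cap I_i)\setminus D$. Since $a,b\in S$, we have $W(S\cap I_i)=E_i\cup D$. Suppose that $x\in I_1$ and that an edge of $W_x$, with midpoint $z$, lies in $H_2$. The angle $\angle zox$ then contains the direction of $a$ or of $b$. That direction is at least as close to the direction of $z$ as the direction of $x$ is, so the edge belongs to $D$. Hence $E_1\subseteq H_1\setminus D$, and likewise $E_2\subseteq H_2\setminus D$.

By Step 2, $\mu$ conditioned on any configuration on $A\setminus W(S)$ still $q^4\e^{2h}$-decouples $E_1$ and $E_2$. Lemma~\ref{lem:two-block} now gives the result, with the factor $3q^4\e^{2h}=O(1)$.
\end{proof}

\section{Polynomial mixing on the whole box}\label{sec:main}

It remains to pass from the annulus to $\Ln$. We use the monotone comparison of~\cite{MS}, as it was adapted to the FK-dynamics in~\cite{BS,BGV}. We may assume that $n$ is large, since bounded $n$ accounts for only finitely many ergodic chains.

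\begin{lemma}\label{lem:local}
There is $M=n^{O(1)}$ such that every edge $e\in E$ lies in a set $B\subseteq E$ for which
\begin{enumerate}
\item[(i)] $\V(B)\le M\Dir$ for all $f$, under both $\mu_B^0$ and $\mu_B^1$;
\item[(ii)] $|\mu_B^1(\omega(e)=1)-\mu_B^0(\omega(e)=1)|=O(n^{-3})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the FK-dynamics from all initial states at once, using at each step the same edge and the same uniform variable in $[0,1]$; the edge is opened when this variable is below $p$ or $\hat p$, as appropriate. Since $\hat p\le p$, this coupling preserves the order of configurations. All copies therefore lie between the copies $X^0_t$ and $X^1_t$ started from the all-closed and all-open states.

Fix $e$ and take $B$ from Lemma~\ref{lem:local}. For $\theta\in\{0,1\}$, let $Z_t^\theta$ start at $X_0^\theta$ and use the same randomness, but ignore all updates outside $B$. By induction on $t$, we have $Z_t^0\le X_t^0\le X_t^1\le Z_t^1$. By (i) and~\eqref{eq:tv}, there is $T=O(Mn^4)$, independent of $e$, such that the law of $Z_T^\theta$ is within $n^{-3}$ of $\mu_B^\theta$ in total variation. Together with (ii), this gives
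\[
\Pr\big[X_T^0(e)\ne X_T^1(e)\big]\le\Pr\big[Z_T^1(e)=1\big]-\Pr\big[Z_T^0(e)=1\big]=O(n^{-3})\,.
\]
Summing over the $O(n^2)$ edges, all copies agree at time $T$ with probability $1-O(1/n)\geq3/4$. So the mixing time is at most $T=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $r=\lceil4\gamma^{-1}\log n\rceil$. If $e$ has an endpoint of depth at least $r$, let $B$ be the edge set of the box of radius $r$ centered there. Then (i) follows from Lemma~\ref{lem:small}, and (ii) from Claim~\ref{claim:edge} with $F=\emptyset$.

Otherwise let $B=A_{3r}$, so that (i) follows from Theorem~\ref{thm:annulus}. For (ii) we freeze a ring. Let $\Gamma$ be the set of edges with an endpoint of depth $2r$, and let $D$ be the set of edges with both endpoints of depth in $[r,3r]$. Then $|\Gamma|=O(n)$ and $d_D\ge r$ on $\Gamma$, so Lemma~\ref{lem:cut} holds with $h=O(n\e^{-\gamma r})=O(n^{-3})$.

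The set $\Gamma$ is connected, so at most one cluster of the configuration $\{\Gamma=s\}$ touches both the edges outside the ring and the edges inside it. By Lemma~\ref{lem:clusters}, $\omega(e)$ and $\omega(E\setminus B)$ are independent under $\nu=\pi(\,\cdot\mid\Gamma=s)$. Both are determined by $\omega(E\setminus D)$. Applying Lemma~\ref{lem:cut} to the numerator and the denominator, we find for both values of $\theta$ that
\[
\e^{-2h}\,\nu(\omega(e)=1)\;\le\;\frac{\pi(\omega(e)=1,\ E\setminus B=\theta)}{\pi(E\setminus B=\theta)}\;\le\;\e^{2h}\,\nu(\omega(e)=1)\,.
\]
The middle term is $\mu_B^\theta(\omega(e)=1)$, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander}
K.~S. Alexander.
Mixing properties and exponential decay for lattice systems in finite volumes.
\emph{Ann. Probab.} 32 (2004), 441--487.

\bibitem{BD}
V.~Beffara and H.~Duminil-Copin.
The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$.
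\emph{Probab. Theory Related Fields} 153 (2012), 511--542.

\bibitem{BGV}
A.~Blanca, R.~Gheissari and E.~Vigoda.
Random-cluster dynamics in $\Z^2$: rapid mixing with general boundary conditions.
\emph{Ann. Appl. Probab.} 30 (2020), 418--459. arXiv:1807.08722.

\bibitem{BS}
A.~Blanca and A.~Sinclair.
Random-cluster dynamics in $\Z^2$.
\emph{Probab. Theory Related Fields} 168 (2017), 821--847.

\bibitem{BK}
M.~Bordewich and R.~J. Kang.
Rapid mixing of subset Glauber dynamics on graphs of bounded tree-width.
\emph{Proc. ICALP} (2011). arXiv:1102.3635.

\bibitem{Cesi}
F.~Cesi.
Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields.
\emph{Probab. Theory Related Fields} 120 (2001), 569--584.

\bibitem{Chazelle}
B.~Chazelle.
A theorem on polygon cutting with applications.
\emph{Proc. FOCS} (1982), 339--349.

\bibitem{Chen}
Z.~Chen.
Combinatorial approach for factorization of variance and entropy in spin systems.
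\emph{Proc. SODA} (2024), 4988--5012. arXiv:2307.08212.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion.
Sharp phase transition for the random-cluster and Potts models via decision trees.
\emph{Ann. of Math.} 189 (2019), 75--99. arXiv:1705.03104.

\bibitem{FK}
C.~M. Fortuin and P.~W. Kasteleyn.
On the random-cluster model. I. Introduction and relation to other models.
\emph{Physica} 57 (1972), 536--564.

\bibitem{GS}
R.~Gheissari and A.~Sinclair.
Spatial mixing and the random-cluster dynamics on lattices.
arXiv:2207.11195.

\bibitem{Grimmett}
G.~Grimmett.
\emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{Martinelli}
F.~Martinelli.
Lectures on Glauber dynamics for discrete spin models.
\emph{Lecture Notes in Math.} 1717, Springer, 1999, 93--191.

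\bibitem{MS}
E.~Mossel and A.~Sly.
Exact thresholds for Ising--Gibbs samplers on general graphs.
\emph{Ann. Probab.} 41 (2013), 294--328.

\end{thebibliography}

\end{document}
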